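# Option Pricing with poly(log log(1/ε)) Quantum Gates: A Constructive Quantum Neural Network Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

A pricing surrogate used in risk management needs an error guarantee over its whole input domain. Zając and Pracht showed empirically that a small Quantum Neural Network (QNN) with trainable encoding scalers fits the Black–Scholes–Merton (BSM) call price to an RMSE of about 0.014. We ask how many gates are needed for an arbitrary uniform error ε.

With the same features, domain, gate types and readout, we construct a QNN with (log log(1/ε))^{2+o(1)} gates in total. It uses O(log log(1/ε)) data-encoding gates, which we prove optimal. When log-moneyness is the input, the total falls to (log log(1/ε))^{1+o(1)}, which is optimal up to the o(1) term. The first bound extends to the Merton, Heston and Bates models.

The previous guarantee for QNN option pricing used O(ε⁻²) parameters. We prove that the architecture behind it needs (log(1/ε))^{Ω(1)} gates for uniform error ε, as does every fixed-frequency circuit. The improvement over these designs is therefore exponential. All results are asymptotic, and no experiments are reported.

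## 1 Introduction

Financial institutions revalue their derivative books under many market scenarios, which makes fast surrogates for pricing functions valuable. On quantum hardware every gate adds noise. The central question for a quantum surrogate is therefore how its size grows with the required accuracy.

Zając and Pracht [1] study the BSM call price, in units of the strike, as a function of moneyness, maturity, interest rate and volatility on

$$
(m,T,r,\sigma)\in\mathcal D=[0.8,1.2]\times[0.2,1.1]\times[0.02,0.1]\times[0.01,1].
$$

Their two-qubit finQbit circuit has 36 parameters. It attains a test RMSE of 0.0144 in simulation, and a best hardware RMSE of 0.0232 on five points. They give no error bound or convergence rate, and they name stochastic volatility as the next target.

The objective of this work is to supply the bound, the rate and the extension. One might expect accuracy ε to require numbers with log(1/ε) bits. However, the output of a QNN is an expectation, so only the *bias* has to be small. Our circuit stores numbers with O(log log(1/ε)) bits and rounds them with complex Gaussian noise. By the mean value property, such noise adds almost no bias to any later holomorphic operation. The error then decays doubly exponentially in a power of the circuit size.

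## 2 Earlier Quantum Approaches to Approximating Option Prices

Gonon and Jacquier [2] proved that a QNN with $M$ blocks approximates functions with integrable Fourier transform to $L^2$ error $O(M^{-1/2})$. Gonon, Jacquier and Mordarski [3] extended this to option prices in exponential Lévy models and to noisy circuits. Their work is the closest rigorous predecessor of ours. The output of their network is a sum of $M$ cosines.

A second line of work approximates the target by a polynomial or trigonometric polynomial and then synthesizes it [4, 5]. Jing et al. [6] do this with the optimal number of fixed-frequency queries, one per unit of degree in each variable. Liu and Pira [7] bound the cost of replacing tunable frequencies by fixed ones. Geometrically spaced scalers are known to give exponentially many frequencies [8, 9], but this alone does not provide a small circuit for the coefficients.

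Our construction borrows several ideas:

- Stefanski [10] used imaginary Gaussian noise to remove the bias of nonlinear functions of a normal mean.
- Discrete Gaussian rounding appears in lattice sampling [11], and Gaussian windows in phase estimation [12].
- Gaussian states have been prepared by controlled attenuations [13].
- Lemma 5 discretizes the Gaussian-integral form of Lagrange inversion [14].
- The pricing integral is due to Lewis [15], and the lower bound uses the classical Hankel-rank property of exponential sums.

Our contribution is a composable, almost unbiased arithmetic on very short registers, together with the resulting size bounds.

## 3 Pricing Framework and Main Results

### 3.1 The Network Model

A **QNN** is a circuit $U(x)$ made of CNOT gates, one-qubit gates with real angles, and **encoding gates** $R_P(\omega x_j)$. Here $P$ is a Pauli axis, $x_j$ is one feature and $\omega$ is a real **scaler**. The output is

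$$
f(x)=\langle 0|U(x)^\dagger Z_0\,U(x)|0\rangle .
$$

This is the model of [1] with a free layout and number of qubits. Every gate is counted. The post-processing $\max(0,f)$ of [1] cannot increase the error.

Throughout, ε is sufficiently small,

$$
n=\ln\ln(1/\varepsilon),
$$

and $\tilde O$ hides powers of $\log n$. Constants may depend on the pricing model and its domain.

### 3.2 Admissible Pricing Models

Let the features $x$ range over a compact set. The normalized call price is

$$
C(x)=\mathbb E\,(me^X-e^{-rT})_+,\qquad \mathbb E e^X=1,\qquad \mathbb E e^{(1/2+iu)X}=e^{\psi(x,u)}\quad(u\in\mathbb R).
$$

A **program** is a fixed finite list of values that starts with the features and $u$. Each later value is a complex polynomial in earlier values, or the reciprocal, exponential or principal logarithm of an earlier value. The program is **tame** if there is a constant $a$ such that, for all $x$ and $u$:

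- every value has modulus at most $(2+|u|)^a$;
- arguments of reciprocals are at distance at least $(2+|u|)^{-a}$ from $0$;
- arguments of logarithms are at distance at least $(2+|u|)^{-a}$ from $(-\infty,0]$.

A model is **admissible** if $\ln m$, $rT$ and $\psi$ are values of a tame program, and $|e^{\psi}|\le c^{-1}e^{-c|u|^c}$ for some $c>0$.

### 3.3 Results

**Theorem 1 (BSM).** There is an explicit QNN with $\sup_{\mathcal D}|f-C|\le\varepsilon$ that has $\tilde O(n^2)$ gates, of which $O(n)$ are encoding gates. If the feature $m$ is replaced by $\ln m$, then $\tilde O(n)$ gates suffice. All scalers are bounded by $(\log(1/\varepsilon))^{O(1)}$.

**Theorem 2 (lower bound).** Suppose $f$ or $\max(0,f)$ is uniformly within ε of the BSM price on $\mathcal D$, with moneyness given as either $m$ or $\ln m$. Then the QNN has $\Omega(n)$ gates encoding moneyness. If their scalers take at most a fixed number $v$ of values, it has $\Omega\big((\log(1/\varepsilon))^{1/(4v)}\big)$ such gates.

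**Theorem 3 (general models).** Every admissible model with $\max C<1$ has an explicit QNN with uniform error at most ε, $\tilde O(n^2)$ gates and $O(n)$ encoding gates. Its scalers are bounded as in Theorem 1. If the program uses only polynomials and reciprocals, $\tilde O(n)$ gates suffice.

The condition on $\max C$ reflects the range $|f|\le1$ of the readout.

## 4 A Quantum Neural Architecture Based on Gaussian Rounding

Put $L=\lceil2\ln(1/\varepsilon)\rceil$, so that $\log L=\Theta(n)$. A quantity is **negligible** if it is at most $L^{O(1)}e^{-L}$, uniformly in the inputs. The symbol $\approx$ denotes a negligible difference. A **word** is a complex dyadic fixed-point number with $O(n)$ bits.

Once written, a register is used only as a control in the computational basis. By deferred measurement, we may treat its content as a classical random variable. We use three standard facts.

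1. Integer multiplication, and evaluation of reciprocals, logarithms and arctangents to $O(n)$ bits, have Boolean circuits of size $\tilde O(n)$ [16]. Boolean circuits become exact reversible circuits with constant overhead.
2. The exact Fourier transform on $b$ qubits has $O(b\log^2b\,\log\log b)$ gates [17].
3. Suppose a circuit prepares a flagged state with known probability bounded below by a positive constant. Then $O(1)$ rounds of amplitude amplification prepare that state exactly [18].

### 4.1 The Rounding Layer

Let $B$ be a power of two with $L^4\le B\le L^{O(1)}$, and set

$$
K=B^4,\qquad h=B^{-3},\qquad \delta^2=\frac1{2\pi B^2},\qquad \rho=\frac LB .
$$

Different layers may use different $B$. For $|w|\le B/4$, give the point $w+\xi\in h\mathbb Z[i]$ the weight

$$
\gamma(\xi)=\frac{h^2}{\pi\delta^2}\,e^{-|\xi|^2/\delta^2}.
$$

Since $2s-2\pi s^2\le-L^2-\pi s^2$ for $s>L$, we have

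$$
\sum_{|\xi|>\rho}\gamma(\xi)\,e^{2B|\xi|}=O(e^{-L^2}).\tag{1}
$$

The **ideal rounding** of $w$ is the random word $w+\xi$ whose law is proportional to $\gamma$ on $|\xi|\le\rho$.

**Lemma 1.** Let $w$ be a feature, or a polynomial of bounded degree in $O(1)$ words with arbitrary complex coefficients. Assume $|w|\le B/4$. Then $\tilde O(n)$ gates produce its ideal rounding up to negligible total variation. A feature needs $O(n)$ encoding gates with scalers $L^{O(1)}$, and a polynomial needs none.

*Proof.* We first prepare exactly the state

$$
A\sum_{t\in\mathbb Z+1/2,\ |t|<K/2}e^{-\pi t^2/K}|t\rangle .
$$

Poisson summation gives $A\approx(2/K)^{1/4}$.

Store $t$ as a uniform sign and the integer $j=|t|-\frac12$. Amplitudes proportional to $e^{-2\pi j/\sqrt K}$ form a product state. Compute the integer $I=(2j+1-2\sqrt K)^2$. Controlled on each bit of $I$, rotate a fresh qubit, so that the all-zero state of these qubits has amplitude $e^{-\pi I/(4K)}$. Then uncompute $I$.

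The product of the two amplitudes is proportional to $e^{-\pi t^2/K}$. The terms $j<\sqrt K$ alone give success probability at least $(1-e^{-4\pi})e^{-2\pi}$, so Fact 3 applies. CNOT and NOT gates convert sign and magnitude to the binary index $t+(K-1)/2$.

Next let $y=\operatorname{Re}w/h$, so $|y|\le K/4$. Apply the phase $e^{2\pi ity/K}$, up to a factor independent of $t$. For a feature, this takes one encoding gate per bit of the index. For a polynomial, $y=\sum c_ak_a$ with $O(1)$ real constants $c_a$ and exactly computable $O(n)$-bit integers $k_a$. In that case compute $2tk_a$, apply one phase gate per bit, and uncompute.

Apply the inverse Fourier transform. By Poisson summation, the amplitude of $j\in[-K/2,K/2)$ is, up to a phase and a negligible truncation error,

$$
A\sum_{q\in\mathbb Z}(-1)^qe^{-\pi(y-j-qK)^2/K}.
$$

The terms $q\ne0$ total $O(e^{-\pi K/16})$. So $j$ has probability $\approx\sqrt{2/K}\,e^{-2\pi(j-y)^2/K}$, and we output $hj$. Treating the imaginary part independently gives the weights $\gamma$. By (1), the mass outside $|\xi|\le\rho$ is negligible. ∎

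The network contains $O(n)$ roundings and has a bounded output. Replacing all roundings by ideal ones therefore changes $f$ negligibly. We do so from now on.

**Lemma 2.** Let $H(\xi,\zeta)=\sum H_{ab}\xi^a\zeta^b$ be holomorphic with $|H|\le1$ on $|\xi|,|\zeta|<2\rho$. The error $\xi$ of an ideal rounding satisfies

$$
\mathbb E\,H(\xi,\bar\xi)\approx\sum_{k=0}^{2L}k!\,\delta^{2k}H_{kk}.
$$

*Proof.* For real $y$ and complex $|\alpha|\le2B$, Poisson summation gives

$$
\frac{h}{\sqrt\pi\,\delta}\sum_{t\in h\mathbb Z-y}e^{-t^2/\delta^2+\alpha t}
=e^{\delta^2\alpha^2/4}\Big(1+O\Big(\sum_{q\ne0}e^{-\pi B^4q^2/2+B^2|q|}\Big)\Big).
$$

Apply this to the real and imaginary parts of $\xi$. For complex $|s|,|t|\le B$ we obtain

$$
\sum\gamma(\xi)\,e^{s\xi+t\bar\xi}=e^{\delta^2st}+O(e^{-B^4}).
$$

Cauchy's estimates then yield

$$
\sum\gamma(\xi)\,\xi^a\bar\xi^b=\mathbf 1_{a=b}\,a!\,\delta^{2a}+O\big(a!\,b!\,B^{-a-b}e^{-B^4}\big).
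$$

Also $|H_{ab}|\le(2\rho)^{-a-b}$. For $a,b\le2L$ we have $a!\,b!\le(2L)^{a+b}$, so the error term times $H_{ab}$ is $O(e^{-B^4})$.

For the same indices and $|\xi|>\rho$, we have $(|\xi|/2\rho)^{a+b}\le e^{2B|\xi|}$. By (1), restricting the sum to $|\xi|\le\rho$ has negligible effect. The case $a=b=0$ shows that normalizing the weights does too.

Finally, the terms with $\max(a,b)>2L$ total $O(4^{-L})$ on $|\xi|\le\rho$. ∎

### 4.2 Copies and Their Composition

Let $Z$ be a random vector of words and $W$ a random word with $|W|=O(1)$. We call $(Z,W)$ a **copy of $w$ of radius $\rho$** if $\|Z-w\|_\infty\le\rho$ always, and

$$
\mathbb E[W\,G(Z)]\approx G(w)
$$

uniformly over holomorphic $G$ with $|G|\le1$ on the polydisc of radius $2\rho$ about $w$. The copy is **unweighted** if $W=1$. Taking $H(\xi,\zeta)=G(w+\xi)$ in Lemma 2 shows that an ideal rounding is an unweighted copy.

**Composition rule.** Let $(Z,W)$ be a copy of $w$ of radius $\rho$. Let $F$ be holomorphic and $\Lambda$-Lipschitz on the polydisc of radius $2\rho$ about $w$. Suppose that, conditionally on the past, $(Z',W')$ is a copy of $F(Z)$ of radius $\rho'$. Then $(Z',WW')$ is a copy of $F(w)$ of radius $\Lambda\rho+\rho'$.

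To see this, take $G$ on the polydisc of radius $2\Lambda\rho+2\rho'$ about $F(w)$. The definition applies to $G$ near $F(Z)$ and to $G\circ F$ near $w$. Hence

$$
\mathbb E[WW'G(Z')]\approx\mathbb E[W\,G(F(Z))]\approx G(F(w)).
$$

Along a chain of unweighted steps, the negligible errors add. Taking $F(z)=(z,F_0(z))$ shows that earlier values can be kept and reused.

Below, "prescribed radius" means $L^{-c}$ for any chosen constant $c$. It is reached by increasing the exponent of $B$.

### 4.3 Exponential Layers

We need two exponentials. The first produces a copy. The second is cheaper and only has the correct mean.

**Lemma 3.** Given a word $z$ with $\operatorname{Re}z\le O(n)$, a circuit of $\tilde O(n^2)$ gates produces an unweighted copy of $e^z$ of prescribed radius.

*Proof.* Let the integer $A=O(n)$ bound $\operatorname{Re}z$. Expand in binary $A-\operatorname{Re}z$ and the positive and negative parts of $\operatorname{Im}z$. This gives

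$$
e^z=e^A\prod_{j=1}^{O(n)}\big(1+b_j(a_j-1)\big),
$$

with bits $b_j$ and constants $|a_j|\le1$. Round $e^A$, then multiply by one factor at a time and round again. Each multiplication is 1-Lipschitz, so the final radius is $O(nL/B)$. ∎

**Lemma 4.** Fix an integer $A$ and $\eta>0$. Given a word $z$ with $\operatorname{Re}z\le A$, a circuit of $\tilde O(n)$ gates produces a word $\hat e(z)$ such that

$$
\mathbb E\,\hat e(z)\approx e^{2\pi z},\qquad |\hat e(z)-e^{2\pi z}|\le\eta\ \text{ always}.
$$

*Proof.* The number $e^{2\pi z}$ is $e^{2\pi A}$ times two factors of the form $e^{ct}$. One has $c=-2\pi$ and $t=A-\operatorname{Re}z$. The other has $c=2\pi i$ and $t=\operatorname{Im}z\bmod1$.

Each factor has a crude unbiased estimator $e_0(t)$ that uses $O(n)$ gates. For real $c$, take the AND of independent coins of bias $e^{c2^j}$, one for each nonzero binary digit $2^j$ of $t$. For imaginary $c$, bit-controlled rotations of two qubits give signs $s_1,s_2$ with means $\cos2\pi t$ and $\sin2\pi t$. Take $e_0=s_1+is_2$.

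To reduce the spread, fix a small power of two $\tau$. If $t\ge1/\tau$, which occurs only for real $c$, use $e^{c/\tau}e_0(t-1/\tau)$.

Otherwise let $\ell\le\tau$ be the last-place unit of $t$. Write $t=t_0+k\ell$ with $t_0\in\tau\mathbb Z$ and $0\le k\ell<\tau$. Draw $J$ uniformly from $\{0,\dots,\tau/\ell-1\}$ and use

$$
e^{ct_0}\Big(1+\frac\tau\ell\,(e^{c\ell}-1)\,\mathbf 1_{J<k}\;e_0(J\ell)\Big).
$$

Summing the geometric series shows that the mean is $e^{ct}$. In both cases the estimator is always within $O(\tau)$ of $e^{ct}$.

Multiply independent estimators of the two factors by $e^{2\pi A}$. The result is one of $O(1)$ complex constants, selected by a Boolean circuit. It is thus linear in $O(1)$ indicator bits, and Lemma 1 rounds it to a word with negligible change of mean. Choose $\tau$ small in terms of $A$ and $\eta$. ∎

### 4.4 Reciprocal and Logarithm Layers

**Lemma 5.** Fix $a,\eta>0$, and let $z$ be a word with $L^{-a}\le|z|\le L^a$.

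1. A copy of $1/z$ takes $\tilde O(n)$ gates.
2. If also $\operatorname{dist}(z,(-\infty,0])\ge L^{-a}$, a copy of $\operatorname{Log}z$ takes $\tilde O(n^2)$ gates.

Both copies have prescribed radius and satisfy $|W-1|\le2\eta$.

*Proof.* Take $B\ge L^{a+4}$ and let $w$ be the desired value. By Fact 1, compute a word $w_0$ with $|w_0-w|\le B^{-2}$. In the two cases define, respectively,

$$
\Phi(y)=w_0(zy-1),\qquad \Phi(y)=1-ze^{-y}.
$$

These equal $w_0z\,(y-w)$ and $1-e^{w-y}$. Each has a simple zero at $w$ and no other zero nearby. Put $\varphi(\xi)=\xi-\Phi(w_0+\xi)$. For $|\xi|\le2\rho$ the explicit forms give

$$
\varphi(\xi)=O(\rho^2),\qquad \Phi'(w_0+\xi)=1+O(\rho).
$$

Let $Y=w_0+\xi$ be the ideal rounding of $w_0$, so that $|Y-w|\le2\rho$. Consider the weight

$$
W^*=\Phi'(Y)\exp\big(\bar\xi\,\varphi(\xi)/\delta^2\big).
$$

Since $\rho^3/\delta^2=O(L^3/B)$, we have $W^*=1+o(1)$.

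Let $G$ be holomorphic with $|G|\le1$ on $|y-w|<4\rho$. The function

$$
H(\xi,\zeta)=(G\Phi')(w_0+\xi)\,\exp\big(\zeta\varphi(\xi)/\delta^2\big)
$$

is bounded by 2 on the bidisc of Lemma 2. Therefore

$$
\mathbb E[W^*G(Y)]\approx\sum_{k=0}^{2L}\frac1{2\pi i}\oint_{|\xi|=\rho}(G\Phi')(w_0+\xi)\,\frac{\varphi(\xi)^k}{\xi^{k+1}}\,d\xi .
$$

On the contour $|\varphi/\xi|\le\frac12$, so the sum extends to infinity with negligible error. The geometric series equals $1/(\xi-\varphi)=1/\Phi(w_0+\xi)$. The residue theorem then gives $G(w)$.

It remains to replace $W^*$ by a word $W$ with $\mathbb E[W\mid Y]\approx W^*$. For the reciprocal, $\Phi'(Y)$ and $\varphi(\xi)$ are exactly computable words. We take

$$
W=\Phi'(Y)\,\hat e\big(B^2\bar\xi\varphi(\xi)\big).
$$

For the logarithm, put $v=ze^{-Y}$. Then

$$
W^*=v\exp\big(2\pi B^2\bar\xi(\xi-1+v)\big).
$$

Given $Y$, this expression is entire in $v$, and it is $1+o(1)$ within distance $2B^{-3}$ of the true $v$. Lemma 3, followed by exact multiplication by $z$, gives an unweighted copy $V$ of $v$ of radius $B^{-3}$. We take

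$$
W=V\,\hat e\big(B^2\bar\xi(\xi-1+V)\big).
$$

In both cases $|W-1|\le\eta+o(1)$. ∎

**Lemma 6.** Fix a tame program and a small $\eta>0$. Given a real word $u$, a circuit of $\tilde O(n^2)$ gates produces a copy of the vector of all program values, with prescribed radius and $W=1+O(\eta)$. It has $O(n)$ encoding gates. Without exponentials and logarithms, $\tilde O(n)$ gates suffice.

*Proof.* We have $|u|\le L^{O(1)}$. By tameness there is $\Lambda=L^{O(1)}$ such that each instruction is holomorphic and $\Lambda$-Lipschitz within distance $1/\Lambda$ of its true argument. We may also assume that the hypotheses of Lemmas 1, 3 and 5 hold there.

Load the features and run the instructions with these lemmas, each at radius $\rho'$. For a program of length $S$, the composition rule gives radius at most $S\Lambda^S\rho'$. A suitable $\rho'=L^{-O(1)}$ keeps this below both $1/(2\Lambda)$ and the prescribed radius. At most $S=O(1)$ weights are multiplied. ∎

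### 4.5 The Pricing Layer and Resource Complexity

*Proof of Theorem 3.*

**Step 1: a Fourier sum.** Put $k=\ln m+rT$ and $g(u)=P(u)e^{Q(u)}$, where

$$
P(u)=\frac1{2\pi(u^2+\frac14)},\qquad Q(u)=-rT+(\tfrac12+iu)k+\psi(x,u).
$$

Jensen's inequality gives $\operatorname{Re}\psi\le0$, so $\operatorname{Re}Q\le O(1)$.

Let $h_0$ be the power of two in $(1/(2L),1/L]$. Poisson summation gives, for real $v$,

$$
h_0\sum_{u\in h_0\mathbb Z}P(u)e^{iuv}=\sum_{q\in\mathbb Z}e^{-|v+2\pi q/h_0|/2}.
$$

Set $v=k+X$, multiply by $e^{-rT+v/2}$, and take expectations. The term $q=0$ becomes $e^{-rT}\mathbb E\min(e^v,1)=m-C$. Since $e^{(v+|v|)/2}\le1+e^v$, the other terms total at most

$$
(m+e^{-rT})\sum_{q\ne0}e^{-\pi|q|/h_0},
$$

which is negligible. By the decay of $e^\psi$, there is a power of two $U=L^{O(1)}$ with $U\ge L$ such that

$$
C\approx m-h_0\sum_{u\in h_0\mathbb Z\cap[-U,U)}g(u).\tag{2}
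$$

**Step 2: a constant number of samples.** Let $\mu=1-\max C>0$. Fix powers of two $R$ (large) and $\tau$ (small), independent of ε. Divide $[-R,R)$ into half-open cells of length $\tau$. Draw one uniform grid point from each cell and give it weight $\tau$.

One more sample covers the tails. Choose $b\ge1$ with probability $2^{-b}$, and use weight zero if $R2^b>U$. Otherwise draw a uniform grid point from

$$
[-R2^b,R2^b)\setminus[-R2^{b-1},R2^{b-1})
$$

and give it weight $R4^b$. The sampling takes $O(n)$ fair bits and $\tilde O(n)$ gates.

Call the samples $u_a$ and their weights $\lambda_a$. The mean of $m-\sum_a\lambda_ag(u_a)$ is exactly the right side of (2). The tail term is always $O(1/R)$, and $g$ is uniformly continuous in $(x,u)$ for $|u|\le R$. Choosing first $R$ and then $\tau$ ensures that

$$
\Big|m-\sum_a\lambda_ag(u_a)-C\Big|\le\mu/2\quad\text{always}.\tag{3}
$$

Moreover $\sum_a\lambda_aP(u_a)=O(1)$ and $\lambda_a\le L^{O(1)}$.

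**Step 3: evaluation.** For each sample, Lemma 6 gives a copy $\big((\tilde P,\tilde Q),W\big)$ of $(P,Q/2\pi)$ of prescribed radius $\rho$. The word $\hat g_a=W\tilde P\,\hat e(\tilde Q)$ satisfies

$$
\mathbb E[\hat g_a\mid u_a]\approx g(u_a),\qquad |\hat g_a-g(u_a)|\le O(\eta)P(u_a)+O(\rho).
$$

Estimate $m=e^{\ln m}$ by a word $\hat m$ in the same way. Compute exactly

$$
V=\operatorname{Re}\Big(\hat m-\sum_a\lambda_a\hat g_a\Big).
$$

Then $\mathbb EV\approx C$. Take $\eta$ a small constant and $\rho$ a small enough inverse power of $L$. By (3), $|V-C|\le\mu$ always, so $V\in[-1,1]$.

**Step 4: readout.** Draw a uniform dyadic number in $[0,1)$ with the precision of $(1+V)/2$. Write 0 in the readout qubit if it is smaller than $(1+V)/2$, and write 1 otherwise. With ideal roundings, $\langle Z_0\rangle=\mathbb EV$. The actual circuit therefore satisfies

$$
|f-C|\le L^{O(1)}e^{-L}\le\varepsilon .
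$$

It uses Lemmas 4 and 6 a constant number of times, plus $\tilde O(n)$ gates of sampling and exact arithmetic. This gives the stated counts. ∎

## 5 Application Across Pricing Models

### 5.1 Black–Scholes–Merton

*Proof of Theorem 1.* Here $\psi=-\frac12\sigma^2T(u^2+\frac14)$ is a polynomial, and $\sigma^2T$ is bounded below on $\mathcal D$. The program needs one logarithm if the feature is $m$, and none if it is $\ln m$.

With $N$ the normal distribution function,

$$
\mathbb E(e^X-1)_+=2N(\sigma\sqrt T/2)-1\le\sigma\sqrt{T/(2\pi)}<0.42 .
$$

Hence

$$
C\le(m-e^{-rT})_++m\,\mathbb E(e^X-1)_+\le0.31+1.2\cdot0.42<1 ,
$$

and Theorem 3 applies. ∎

### 5.2 Heston

Write $\kappa,\theta,\nu,\varrho,v_0$ for mean reversion, long-run variance, volatility of variance, correlation and initial variance. All of them may be features. Take any compact domain on which

$$
m,T,\kappa,\theta,\nu,v_0>0,\qquad |\varrho|<1,\qquad \beta_0:=\kappa-\varrho\nu/2>0 .
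$$

The last condition is automatic when $\varrho\le0$. Put

$$
\beta=\beta_0-i\varrho\nu u,\qquad d=\sqrt{\beta^2+\nu^2(u^2+\tfrac14)},\qquad \chi=\frac{\beta-d}{\beta+d}.
$$

The solution of Heston's Riccati equations [19] is

$$
\psi=\frac{\kappa\theta}{\nu^2}\Big[(\beta-d)T-2\operatorname{Log}(1-\chi e^{-dT})+2\operatorname{Log}(1-\chi)\Big]+\frac{v_0(\beta-d)(1-e^{-dT})}{\nu^2(1-\chi e^{-dT})}.
$$

To check tameness, note that

$$
\operatorname{Re}(d^2)=\beta_0^2+\nu^2/4+(1-\varrho^2)\nu^2u^2 .
$$

So $d=\exp(\frac12\operatorname{Log}d^2)$ is tame, and $\operatorname{Re}d\ge\sqrt{\operatorname{Re}(d^2)}\ge c(1+|u|)$.

Since $\operatorname{Re}d\,\operatorname{Im}d=\beta_0\operatorname{Im}\beta$, we have $\operatorname{Im}d\,\operatorname{Im}\beta\ge0$. Therefore

$$
|\beta+d|^2-|\beta-d|^2=4\operatorname{Re}(\beta\bar d)\ge4\beta_0\operatorname{Re}d .
$$

As $|\beta+d|=O(1+|u|)$, it follows that $|\beta+d|\ge c'$ and $1-|\chi|\ge c'/(1+|u|)$. Both $1-\chi$ and $1-\chi e^{-dT}$ thus have real part at least $c'/(1+|u|)$. This proves tameness. It also shows that the principal logarithm is the branch continuous in $T$.

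Finally,

$$
\operatorname{Re}\psi=\nu^{-2}(\kappa\theta T+v_0)(\beta_0-\operatorname{Re}d)+O(\log(2+|u|)),
$$

which gives exponential decay. The model is admissible.

### 5.3 Merton and Bates

Put $z=\frac12+iu$. Independent compensated normal log-jumps with intensity $\lambda$, mean $\alpha$ and variance $s^2$ add to $\psi$ the term

$$
\lambda T\big[J(z)-1-z(J(1)-1)\big],\qquad J(z)=e^{\alpha z+s^2z^2/2}.
$$

This term is tame, and its real part is nonpositive by Jensen's inequality. Adding it to BSM or Heston preserves admissibility. Theorem 3 thus covers the Merton, Heston and Bates models on these domains whenever $\max C<1$.

## 6 Optimality Analysis

**Lemma 7.** Let $M\ge2$. Suppose that, for each fixed $(T,r,\sigma)$ in the domain, the BSM price is within ε on $m\in[1,1.2]$ of a sum of at most $M$ terms $c_ke^{i\omega_km}$. Then $\ln(1/\varepsilon)=O(M^4)$. The same holds for terms $c_ke^{i\omega_k\ln m}$.

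*Proof.* Take $T=1$, $\sigma^2=1/b$ and $r=1/(10b)$, with $b\in[1,2]$. The formula for Gamma gives

$$
\partial_m^2C=\Gamma_b\,q_b(m),\qquad q_b(m)=m^{a}e^{-b(\ln m)^2/2},\qquad a=-\tfrac85,
$$

where $\Gamma_b$ lies between two positive constants.

By induction, $q_b^{(j)}(1)$ is an integer polynomial in $(a,b)$ of total degree at most $j$. Hence

$$
D(b)=\det\big(q_b^{(i+j)}(1)\big)_{0\le i,j\le M}
$$

is an integer polynomial in $(a,b)$ of total degree at most $d=M(M+1)$.

The function $q_0(m)=m^{-8/5}$ is the Laplace transform of a positive density. After changing the signs of odd rows and columns, its matrix is a positive definite moment matrix. So $D(0)\ne0$.

Consequently $D$ is nonzero at one of the $d+1$ points $b=1+k/d$, $0\le k\le d$. Fix that $b$. Since $a,b\in(5d)^{-1}\mathbb Z$, we have $|D(b)|\ge(5d)^{-d}$.

Let $H=\big(\partial_m^{i+j+2}C(1)\big)_{0\le i,j\le M}$. Cauchy's estimates bound the $j$-th derivative of $C$ on $[1,1.2]$ by $c^{j+1}j!$, uniformly in $b$. Thus $\|H\|\le e^{O(M\log M)}$, and the smallest singular value satisfies

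$$
s_{\min}\ge|\det H|/\|H\|^M\ge e^{-O(M^3)}.
$$

Form $H_t$ by replacing $\partial_m$ with the forward difference quotient of step $t$. The mean value theorem gives $\|H_t-H\|\le t\,e^{O(M\log M)}$. Take $t=e^{-c'M^3}$ with $c'$ a large constant. Then $\|H_t-H\|\le s_{\min}/2$, and all nodes lie in $[1,1.2]$.

For the exponential sum, the corresponding matrix has $(j,j')$ entry

$$
\sum_kc_ke^{i\omega_k}\Big(\frac{e^{i\omega_kt}-1}t\Big)^{j+j'+2}.
$$

It has rank at most $M$, so it is singular. Its distance from $H_t$ is at most $(M+1)(2/t)^{2M+2}\varepsilon$, and this must be at least $s_{\min}/2$. Hence $\varepsilon\ge e^{-O(M^4)}$.

For $y=\ln m$, take $b=1$. Then $(\partial_y^2-\partial_y)C=\Gamma_1e^{2y/5-y^2/2}$. The derivatives of this exponential at $0$ are the moments of $\frac25+i\mathcal N$, with $\mathcal N$ standard normal. Hankel determinants of moments are invariant under translation, so this one has modulus $\prod_{j\le M}j!\ge1$. The same argument now applies with $\partial_y^{i+j}(\partial_y^2-\partial_y)$ in place of $\partial_m^{i+j+2}$. ∎

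*Proof of Theorem 2.* The proof of Lemma 7 uses only slices on which $C\ge1-e^{-0.05}>0.04$. For $\varepsilon<0.04$, an accurate $\max(0,f)$ therefore equals $f$ there.

Let $E$ gates encode moneyness, with scalers $\omega_1,\dots,\omega_E$. Expand each gate in its two eigenprojections, as in [8]. As a function of moneyness, $f$ then has frequencies $\sum_je_j\omega_j$ with $e_j\in\{-1,0,1\}$. There are at most $3^E$ of them, and at most $(2E+1)^v$ if the scalers take $v$ values. Lemma 7 gives both claims. ∎

The network of [2, 3] with $M$ blocks is a sum of at most $2M$ exponentials. By Lemma 7 it needs $\Omega\big((\log(1/\varepsilon))^{1/4}\big)$ blocks for uniform error ε, however it is trained.

## 7 Noise and Comparative Analysis

Suppose each gate is implemented within diamond-norm distance $p$, the readout flips with probability at most $p$, and there is no other noise. By the triangle inequality, the output of an $S$-gate circuit moves by at most $(S+2)p$. Choosing $\varepsilon=p$ in Theorem 3 gives a uniform pricing bias of at most

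$$
p\,(\log\log(1/p))^{2+o(1)}
$$

without error mitigation. The same inequality shows that $O(\log(1/\varepsilon))$ bits per angle and scaler suffice. By Hoeffding's inequality, $O(\varepsilon^{-2}\log(1/\alpha))$ shots estimate $f(x)$ to within ε with confidence $1-\alpha$.

| Approach | Accuracy | Size |
|---|---|---|
| finQbit [1] | test RMSE 0.0144 | 36 parameters, no rate |
| Gonon–Jacquier–Mordarski [3] | $L^2$ error ε | $O(\varepsilon^{-2})$ parameters |
| Any fixed-frequency QNN, or the architecture of [2, 3] | uniform error ε, BSM | at least $(\log(1/\varepsilon))^{\Omega(1)}$ gates |
| This work: BSM, Merton, Heston, Bates | uniform error ε | $(\log\log(1/\varepsilon))^{2+o(1)}$ gates |
| This work: BSM in log-moneyness | uniform error ε | $(\log\log(1/\varepsilon))^{1+o(1)}$ gates |
| Any QNN | uniform error ε, BSM | $\Omega(\log\log(1/\varepsilon))$ gates |

## 8 Conclusion and Outlook

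The gate complexity of the BSM pricing surface is $(\log\log(1/\varepsilon))^{\Theta(1)}$, and its encoding complexity is $\Theta(\log\log(1/\varepsilon))$. The upper bounds persist under jumps and stochastic volatility. Freely chosen scalers, a design feature of finQbit, are essential: with a bounded number of distinct scalers the circuit must be exponentially larger.

The results have clear limits. Our circuits use a growing number of qubits, bounded by a constant times their gate count. Their constants are large, and we do not claim that they beat a trained two-qubit circuit at an error near $10^{-2}$. Gates have continuous angles, as is usual for QNNs, so the counts exclude compilation to a finite gate set. The shot cost remains quadratic in $1/\varepsilon$, and no speedup over classical pricing is claimed.

Two questions remain open. With raw moneyness as the input, the optimal exponent of $\log\log(1/\varepsilon)$ lies between 1 and 2. We also do not know whether a constant number of qubits can achieve a comparable rate.
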